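\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\rd}{{\rm rd}}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{Confluent $A$-hypergeometric functions\\ as integrals over fixed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Esterov and Takeuchi that, for nonresonant parameters, integration identifies rapid decay homology with the local system of confluent $A$-hypergeometric functions. We use Hien's duality on a single torus, a linear recurrence and a gradient flow. The flow shows that the cycles can be chosen locally independent of the variables. Neither $\D$-module theory nor a computation of ranks is needed.
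\end{abstract}

\section{Introduction}\label{sec:1}

The $A$-hypergeometric systems of Gelfand, Graev, Kapranov and Zelevinsky are attached to finite subsets $A=\{a(1),\ldots,a(N)\}$ of $\ZZ^n$. For homogeneous $A$ and nonresonant parameters, their solutions are Euler integrals \cite{G-K-Z}. Adolphson \cite{A} studied the general, or confluent, case, where the natural candidates for solutions are
\begin{equation}\label{INT}
u(z)=\int_{\gamma^z}\exp\Bigl(\sum_{j=1}^N z_jx^{a(j)}\Bigr)
x_1^{c_1-1}\cdots x_n^{c_n-1}\,dx_1\wedge\cdots\wedge dx_n .
\end{equation}
Esterov and Takeuchi \cite[Theorem 4.5]{E-T} proved that, for nonresonant $c$, this formula is an isomorphism from the local system of rapid decay $n$-cycles onto that of solutions, over the whole non-degenerate locus $\Omega$. They obtain injectivity from the irreducibility of a perverse sheaf, the Fourier transform of $\D$-modules, and the version for families \cite{H-R} of Hien's duality theorem \cite{H}. They obtain surjectivity by computing an Euler characteristic on a blown-up toric variety and comparing it with Adolphson's rank formula.

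Parts of this argument have simpler substitutes. Schulze-Walther \cite{S-W} and Adolphson-Sperber \cite{A-S} compare the system with twisted de Rham cohomology by algebraic methods; see also Fu \cite{F}. The shortest derivation known to us is that of Matsubara-Heo \cite[Section 2]{M-1} (see \cite{M-2} for more general integrals). He identifies the stalks of the two local systems by combining this comparison with Adolphson's theorem that the system is a connection on $\Omega$, the Cauchy-Kowalevski-Kashiwara theorem and Hien's duality. To pass from stalks to local systems, one still has to control the cycles as $z$ moves.

In this paper we keep only Hien's duality, for one value of $z$ at a time, and prove everything else directly. The main point is that the cycles need not move at all. If a rapid decay cycle for $z$ is pushed for unit time along a normalized gradient flow, it becomes a rapid decay cycle for all nearby points simultaneously (Proposition \ref{FIX}). Given a solution near $z$, we can then find a fixed cycle whose integral has the same Taylor series, and the theorem follows. The local constancy of both sheaves is a consequence of the argument.

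Several ingredients come from earlier work. The relation between Taylor coefficients and twisted de Rham cohomology goes back to Dwork-Loeser \cite{D-L} and Adolphson \cite{A}, and Hien's duality is applied fiber by fiber in \cite{M-1}. Our Lemma \ref{EXT} is a dual form, without complexes, of the argument with half-spaces in \cite[Lemma 2.6]{A-S}. Gradient estimates like Lemma \ref{GRAD} are familiar in the topology of non-degenerate polynomials; see Broughton \cite{B} and Iritani \cite{I}. What we add is Proposition \ref{FIX} and its use in place of the $\D$-module theory, the duality in families and the dimension count.

\section{Adolphson's system and its recurrences}\label{sec:2}

Assume that $A$ generates the group $\ZZ^n$, and fix $c\in\CC^n$. We also write $A=(a_{ij})$ for the matrix with columns $a(j)$. Let $\Delta$ be the convex hull of $A\cup\{0\}$ and let $S=\NN A$, where $\NN=\{0,1,2,\ldots\}$. For $z\in\CC^N$ put $h_z(x)=\sum_j z_jx^{a(j)}$, a function on $T=(\CC^*)^n$. We denote by $\Sol$ the sheaf of holomorphic solutions on $\CC^N$ of
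\begin{gather}
\Bigl(\sum_{j=1}^N a_{ij}z_j\partial_{z_j}+c_i\Bigr)u=0
\qquad (1\leq i\leq n),\label{EUL}\\
\partial_z^pu=\partial_z^qu\qquad (p,q\in\NN^N,\ Ap=Aq).\label{BOX}
\end{gather}
It is equivalent to impose \eqref{BOX} only for $p,q$ with disjoint supports. So $\Sol$ is the solution sheaf of the module $\mathcal{M}_{A,c}$ of \cite{E-T}.

\begin{definition}
(Adolphson \cite{A})
The non-degenerate locus $\Omega\subset\CC^N$ is the open set of those $z$ such that, for every face $\Gamma$ of $\Delta$ with $0\notin\Gamma$, the function $h_z^\Gamma=\sum_{a(j)\in\Gamma}z_jx^{a(j)}$ has no critical point in $T$.
\end{definition}

Let $\ell_1,\ldots,\ell_s$ be the primitive integral linear forms which define the facets of the cone $K=\RR_{\geq0}A$ and are nonnegative on it. We allow $K$ to contain lines, and $s=0$ if $K=\RR^n$.

\begin{definition}
(Gelfand-Kapranov-Zelevinsky \cite{G-K-Z})
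The parameter $c$ is nonresonant if $\ell_k(c)\notin\ZZ$ for all $k$. Equivalently, $c\notin\ZZ^n+\CC\Gamma$ for every facet $\Gamma$ of $\Delta$ through $0$, where $\CC\Gamma$ is the linear span.
\end{definition}

Fix $z$. For a linear form $\ell(b)=\sum_i\lambda_ib_i$ on $\CC^n$ consider the operator
\begin{equation}
D_\ell=(x^ce^{h_z})^{-1}\circ\sum_{i=1}^n\lambda_ix_i\partial_{x_i}\circ x^ce^{h_z}
\end{equation}
on Laurent polynomials. These operators commute. Call $U\subset\ZZ^n$ stable if $U+A\subset U$. Then $D_\ell$ preserves the span of the monomials $x^b$ $(b\in U)$, and its transpose acts on functions $m:U\to\CC$ by
\begin{equation}\label{REC}
(E_\ell m)(b)=\ell(b+c)\,m(b)+\sum_{j=1}^N\ell(a(j))\,z_j\,m(b+a(j)).
\end{equation}
Let $R_z(U)$ be the space of functions $m$ on $U$ with $E_\ell m=0$ for all $\ell$.

A germ $u\in\Sol_z$ gives a function $J_zu$ on $S$ by $(J_zu)(Ap)=\partial_z^pu(z)$. It is well defined by \eqref{BOX}. Applying $\partial_z^p$ to \eqref{EUL} shows that it lies in $R_z(S)$. Since a germ is determined by its Taylor series, we have an injection
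\begin{equation}\label{JET}
J_z:\Sol_z\hookrightarrow R_z(S).
\end{equation}

\begin{lemma}\label{EXT}
If $c$ is nonresonant, the restriction $R_z(\ZZ^n)\to R_z(S)$ is bijective.
\end{lemma}

\begin{proof}
Let $U$ be stable, $\ell=\ell_k$, $t\in\ZZ$ and $U'=U\cap\{\ell\geq t\}$. We claim that $R_z(U)\to R_z(U')$ is bijective. In \eqref{REC} the coefficient $\ell(b+c)$ is nonzero, and the other nonzero terms involve only points where $\ell$ is larger than at $b$. By descending induction on $\ell(b)$, each solution of the single equation $E_\ell m=0$ on $U'$ therefore extends uniquely to a solution $m$ of that equation on $U$. Suppose that $m|_{U'}\in R_z(U')$. For any $\ell'$, the function $E_{\ell'}m$ is killed by $E_\ell$ and vanishes on $U'$, so it vanishes on $U$ by uniqueness. This proves the claim.

Every lattice point of $K$ is the sum of an element of $S$ and one of the finitely many lattice points of $\sum_j[0,1]a(j)$. The latter are integral combinations of the $a(j)$. Hence, for a large multiple $b_0$ of $\sum_ja(j)$,
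\begin{equation}
P:=\{b\in\ZZ^n \mid \ell_k(b)\geq\ell_k(b_0)\text{ for all }k\}
=b_0+(K\cap\ZZ^n)\subset S .
\end{equation}
Cutting either $\ZZ^n$ or $S$ by these $s$ half-spaces in turn leads to $P$. By the claim, both $R_z(\ZZ^n)$ and $R_z(S)$ restrict bijectively to $R_z(P)$.
\end{proof}

\section{Hien's duality and fixed cycles}\label{sec:3}

\subsection{Rapid decay cycles}

We recall the spaces on which rapid decay homology is defined. Let $Z$ be a smooth projective toric compactification of $T$ whose fan refines the dual fan of $\Delta$. A maximal cone with primitive generators $\kappa_1,\ldots,\kappa_n$ gives a chart with coordinates $y_1,\ldots,y_n$, in which $x^b=\prod_iy_i^{\langle\kappa_i,b\rangle}$. All the $\kappa_i$ attain their minima on $\Delta$ at a common vertex $v$. Thus $x^{a-v}$ is a monomial in $y$ with nonnegative exponents for each $a\in A\cup\{0\}$.

Let $W$ be the real oriented blow-up of $Z$ along $Z\setminus T$. It is a compact manifold with corners, with interior $T$. Its charts have coordinates $r_i\geq0$ and $\theta_i$, where $y_i=r_ie^{\sqrt{-1}\theta_i}$. Note that $W$ does not depend on $z$.

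For $z\in\Omega$, the function $h_z$ is a morphism to $\mathbb{P}^1$ outside the subset of $Z$ given in each chart by $x^{-v}=x^{-v}h_z=0$. Let $I_z\subset\partial W$ be the preimage of this subset. Blow-ups over the subset give a normal crossing compactification of $T$ on which $h_z$ is everywhere a morphism. Let $W_z$ be its real oriented blow-up. Locally, each $y_i$ pulls back to a unit times a monomial in the equations $t_1,\ldots,t_k$ of the boundary components. So the identity of $T$ extends to a smooth map $W_z\to W$, which sends boundary to boundary and is a diffeomorphism over $W\setminus I_z$.

A chain on $W$ or $W_z$ will mean a finite linear combination $\gamma$ of piecewise smooth simplices, each carrying a branch of $x^c$. Chains are taken up to subdivision and modulo simplices contained in the boundary. Let $|\gamma|$ be the set of points of $T$ lying on the simplices. We say that $\gamma$ has rapid decay for $z$ if
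\begin{equation}\label{RD}
\sup_{x\in|\gamma|}\,|x^be^{h_z(x)}|<\infty\qquad\text{for every }b\in\ZZ^n .
\end{equation}
This is Hien's condition that $x^ce^{h_z}$ be $O(|t_1\cdots t_k|^d)$ on $|\gamma|$ for all $d$. Indeed, $x^b$ and $x^{\pm c}$ have moderate growth, and $t_1\cdots t_k$ divides $y_1\cdots y_n$. The $n$-th homology of the rapid decay chains on $W_z$ is the rapid decay homology group, which we denote by $H_n^\rd(z)$.

Put
\begin{equation}
\omega_b(z)=x^{b+c}e^{h_z(x)}\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}
\qquad(b\in\ZZ^n).
\end{equation}
On a smooth simplex satisfying \eqref{RD}, the pull-back of $\omega_b(z)$ and all its derivatives are locally $O((r_1\cdots r_n)^d)$ for all $d$. It therefore extends by zero to a smooth form on the simplex. So the integrals below converge and Stokes' formula applies to them.

Since $T$ is affine, the $n$-th algebraic de Rham cohomology of the connection $\mathcal{O}_Tx^ce^{h_z}$ is $\CC[x^{\pm1}]/\sum_\ell D_\ell\CC[x^{\pm1}]$. Its dual is $R_z(\ZZ^n)$. The perfectness of the period pairing between de Rham cohomology and rapid decay homology thus takes the following form.

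\begin{theorem}\label{HIEN}
(Hien \cite[Section 5]{H})
For each $z\in\Omega$ and $c\in\CC^n$, the map
\begin{equation}
\mu_z:H_n^\rd(z)\longrightarrow R_z(\ZZ^n),\qquad
\mu_z[\gamma](b)=\int_\gamma\omega_b(z),
\end{equation}
is well defined and bijective.
\end{theorem}

\subsection{A construction of fixed cycles}

Set
\begin{equation}
\rho(x)=1+\sum_{j=1}^N|x^{a(j)}|,\qquad
f_i(z,x)=\frac{x_i\partial_{x_i}h_z(x)}{\rho(x)}
=\sum_{j=1}^Na_{ij}z_j\frac{x^{a(j)}}{\rho(x)} .
\end{equation}

\begin{lemma}\label{GRAD}
The functions $x^a/\rho$ $(a\in A\cup\{0\})$ extend smoothly to $W$, and $I_z=\{1/\rho=h_z/\rho=0\}$. The function $1/\rho+\sum_i|f_i|^2$ is positive on $\Omega\times W$.
\end{lemma}

\begin{proof}
In a chart, $\rho/|x^v|$ is a polynomial in the $r_i$ which is at least $1$. So $x^v/\rho$ is smooth and nowhere zero there. Writing $x^a/\rho=x^{a-v}\cdot x^v/\rho$, we get the first two assertions.

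Let $q$ be a point of the chart, and let $\xi\in T$ be obtained from $q$ by replacing each vanishing $r_i$ by $1$. Let $\Gamma$ be the face of $\Delta$ on which the corresponding $\kappa_i$ are all minimal. Then the value of $x^a/\rho$ at $q$ is $\lambda\xi^a$ for $a\in\Gamma$ and $0$ for $a\notin\Gamma$, with $\lambda\neq0$ independent of $a$. If $1/\rho$ vanishes at $q$, then $0\notin\Gamma$. For $z\in\Omega$ the numbers $f_i(z,q)=\lambda\,(x_i\partial_{x_i}h_z^\Gamma)(\xi)$ are then not all zero.
\end{proof}

\begin{definition}
A fixed cycle over an open set $B\subset\Omega$ is an $n$-cycle $\gamma$ on $W$ whose simplices avoid $I_z$ for all $z\in B$, and which satisfies \eqref{RD} uniformly in $z\in B$. We denote the space of such cycles by $C(B)$.
\end{definition}

A fixed cycle lifts to every $W_z$ $(z\in B)$, and so has a class $[\gamma]_z\in H_n^\rd(z)$.

\begin{proposition}\label{FIX}
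Every point of $\Omega$ has a connected open neighborhood $B$ such that $C(B)\to H_n^\rd(z)$ is surjective for all $z\in B$.
\end{proposition}

\begin{proof}
Let $L\subset\Omega$ be a compact neighborhood of the point. By Lemma \ref{GRAD}, on $L\times W$ the $f_i$ are bounded and $1/\rho+\sum_i|f_i|^2\geq\e$ for some $\e>0$. For $z\in L$ consider the differential equation
\begin{equation}
\dot x_i/x_i=-\overline{f_i(z,x)}\qquad(1\leq i\leq n).
\end{equation}
In a chart it says that each $\dot r_i/r_i+\sqrt{-1}\,\dot\theta_i$ is a given smooth function. It is therefore a smooth vector field on $W$ tangent to the boundary faces. Its flow $\phi_t:W\to W$ preserves $T$ and $\partial W$. Along a trajectory in $T$ we have
\begin{equation}\label{DEC}
\frac{d}{dt}\re h_z=-\rho\sum_{i=1}^n|f_i|^2\leq\min(0,\,1-\e\rho).
\end{equation}
As the $f_i$ are bounded, each $|x^b|$ changes by a bounded factor during $0\leq t\leq1$. The same holds for $\rho$. Integrating \eqref{DEC}, we find $\delta>0$, independent of $z\in L$ and $x\in T$, such that
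\begin{equation}
\re h_z(\phi_1x)\leq\re h_z(x)+1-2\delta\rho(\phi_1x).
\end{equation}
Let $B\subset L$ be a ball of diameter at most $\delta$ around the given point. For $z,w\in\overline B$ we have $|h_w-h_z|\leq\delta\rho$, and hence
\begin{equation}\label{KEY}
\re h_w(\phi_1x)\leq\re h_z(x)+1-\delta\rho(\phi_1x).
\end{equation}

Now take $z\in B$ and a class in $H_n^\rd(z)$. Let $\gamma$ be the image in $W$ of a cycle representing it, and put $\gamma'=\phi_1\gamma$, continuing the branches of $x^c$ along the flow. By \eqref{KEY} and the bounded change of $|x^b|$, the cycle $\gamma'$ has rapid decay uniformly for $w\in\overline B$.

Since $\re h_z$ is bounded above on $|\gamma|$, \eqref{KEY} also gives a constant $M$ such that $\re(h_w/\rho)\leq M/\rho-\delta$ on the closure of $|\gamma'|$ in $W$. This inequality fails on $I_w$. So the closure is disjoint from the compact set $I=\bigcup_{w\in\overline B}I_w$. After a fine subdivision, the simplices of $\gamma'$ which meet $I$ lie in $\partial W$ and can be dropped. Thus $\gamma'\in C(B)$.

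Finally, the chain swept out by $\phi_t\gamma$ $(0\leq t\leq1)$ has rapid decay for $z$, because $\re h_z$ does not increase along the flow. Stokes' formula gives $\int_{\gamma'}\omega_b(z)=\int_\gamma\omega_b(z)$ for all $b$. By Theorem \ref{HIEN}, $[\gamma']_z$ is the given class.
\end{proof}

\section{A direct proof of the integral representation}\label{sec:4}

Let $\CH_n^\rd$ be the sheaf on $\Omega$, in the classical topology, of the families of classes in $H_n^\rd(z)$ which are locally of the form $z\mapsto[\gamma]_z$ for a fixed cycle $\gamma$. This is the sheaf of continuous families of cycles used in \cite{E-T}. Indeed, a fixed cycle is a continuous family, and by Proposition \ref{FIX} such families pass through every class. They therefore give all local sections of the local system of \cite{E-T}. The proof below does not assume that $\CH_n^\rd$ is a local system.

\begin{theorem}\label{MAIN}
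(Esterov-Takeuchi \cite[Theorem 4.5]{E-T})
Let $c$ be nonresonant. Then $\CH_n^\rd$ is a local system with stalks $H_n^\rd(z)$, and the integral \eqref{INT} defines an isomorphism
\begin{equation}
\Phi:\CH_n^\rd\overset{\sim}{\longrightarrow}\Sol|_\Omega .
\end{equation}
\end{theorem}

\begin{proof}
Take $B$ as in Proposition \ref{FIX}. For $\gamma\in C(B)$ and $z\in B$ put $u_\gamma(z)=\int_\gamma\omega_0(z)$. This is the integral \eqref{INT} over any cycle $\gamma^z$ in the class $[\gamma]_z$. As \eqref{RD} holds uniformly, $u_\gamma$ is holomorphic and can be differentiated under the integral sign:
\begin{equation}\label{DIFF}
\partial_z^pu_\gamma(z)=\int_\gamma\omega_{Ap}(z)=\mu_z[\gamma]_z(Ap).
\end{equation}
This gives \eqref{BOX}, and the equations $(E_\ell\,\mu_z[\gamma]_z)(0)=0$ give \eqref{EUL}. So $u_\gamma\in\Sol(B)$. By \eqref{DIFF}, for each $z\in B$ the diagram
\begin{equation}
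\begin{array}{ccc}
C(B)&\longrightarrow&H_n^\rd(z)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\Sol_z&\overset{J_z}{\longrightarrow}&R_z(S)
\end{array}
\end{equation}
commutes, where the left arrow is $\gamma\mapsto u_\gamma$ and the right one is $\mu_z$ followed by restriction. The top arrow is surjective by Proposition \ref{FIX}. The right one is bijective by Theorem \ref{HIEN} and Lemma \ref{EXT}. The bottom one is injective by \eqref{JET}. Hence the left arrow is surjective and has the same kernel as the top one.

As $B$ is connected, this kernel is $C_0=\{\gamma\mid u_\gamma=0\text{ on }B\}$, which does not depend on $z$. So $C(B)/C_0$ maps isomorphically onto both $H_n^\rd(z)$ and $\Sol_z$ for every $z\in B$. A local section of $\CH_n^\rd$ given by a fixed cycle over a smaller open set also satisfies \eqref{DIFF}, so it vanishes near any point where its class is zero. Thus $\CH_n^\rd|_B$ and $\Sol|_B$ are both identified with the constant sheaf $C(B)/C_0$, and $\Phi$ with the identity.
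\end{proof}

\begin{remark}
In \cite{E-T} the map $\Phi$ is first introduced by a Fourier transform, and it is the same map. Write the direct image under $x\mapsto(x^{a(j)})_j$ as de Rham cohomology by means of the graph embedding. The section used there is then the class of $x^c\prod_j\delta(\zeta_j-x^{a(j)})\,dx/x$. The substitution $\zeta_j\mapsto\partial_{z_j}$, $\partial_{\zeta_j}\mapsto-z_j$ turns the equations of this delta function into those of $e^{h_z}$. So the section becomes the class of $\omega_0(z)$, whose periods are \eqref{INT}.
\end{remark}

\section{Addendum: resonant parameters}\label{sec:5}

The addendum of \cite{E-T} extends the theorem to parameters which are not strongly resonant in the sense of \cite{S-W}. We used nonresonance only in Lemma \ref{EXT}, and this extension can be proved in the same way. The parameter of \cite{S-W} is $\beta=-c$. In our notation, $c$ is strongly resonant if $ka-c$ lies in the Zariski closure of $S\setminus(S+a)$ for some $a\in A$ and some integer $k\geq1$.

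\begin{proposition}
Lemma \ref{EXT}, and hence Theorem \ref{MAIN}, hold whenever $c$ is not strongly resonant.
\end{proposition}

\begin{proof}
Put $e=\sum_ja(j)$. The stable sets $S-de$ $(d\in\NN)$ exhaust $\ZZ^n$ and span finitely generated $\ZZ^n$-graded $\CC[S]$-modules. Take graded prime filtrations of the successive quotients. This gives stable sets $S=U_0\subset U_1\subset\cdots$ with union $\ZZ^n$, such that each layer $U_{i+1}\setminus U_i$ has the form $b+\NN F$ with $F\subset A$, and adding any element of $A\setminus F$ moves the layer into $U_i$. Here $F$ consists of the $a\in A$ for which $x^a$ is outside the corresponding prime.

We claim that $b+c\notin\CC F$. Since the layer misses $S$, we have $b\notin S+\ZZ F$. Choose $G$ maximal with $F\subset G\subset A$ and $b\notin S+\ZZ G$. As $\ZZ A=\ZZ^n$, there exists $a\in A\setminus G$. By maximality there is a least $k\geq1$ with $b+ka\in S+\ZZ G$. Pick $b'\in S\cap(b+ka+\ZZ G)$. Then $b'+\NN G\subset S\setminus(S+a)$ by the minimality of $k$. Its Zariski closure $b+ka+\CC G$ thus does not contain $ka-c$, which proves the claim.

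Now choose a linear form $\ell$ vanishing on $F$ with $\ell(b+c)\neq0$. The equation $E_\ell m=0$ determines $m$ on the layer from its values on $U_i$. As in the proof of Lemma \ref{EXT}, the commutativity of the operators shows that $R_z(U_{i+1})\to R_z(U_i)$ is bijective. Passing to the union gives the result.
\end{proof}

\begin{remark}
The sign of the parameter matters. For $A=\{1\}$ the strongly resonant $c$ are the positive integers. For these, \eqref{REC} forces every $m\in R_z(\ZZ)$ $(z\neq0)$ to vanish on $\NN$. So all the integrals \eqref{INT} are zero, although $z^{-c}$ is a solution.
\end{remark}

\end{document}
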